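\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\km}{\langle k\rangle}

\begin{document}
\title{Optimal response of degree-correlated scale-free networks to stimuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how sensitive a scale-free attractor network with two
stored patterns can be made by degree-preserving rewiring. The
results are proved for large networks of large mean degree $\km$.
Every wiring has a basin of attraction of size $1/2$ for random
stimuli. A directed stimulus must cover a fraction $1/(T+1)$ of the
edge ends to switch the system in $T$ steps, and a fraction $4/\km$
to switch it at all. Both bounds are attained, by assortative and by
disassortative networks. For Barab\'asi-Albert degrees, the fraction
of nodes to be stimulated falls from $1/4$ to $16/\km^2$ with no
loss of robustness.
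\end{abstract}

\pacs{89.75.Hc, 87.18.Sn, 05.50.+q}

\maketitle

A nervous system or a society has to ignore a great deal of noise and
still reorganize itself when a weak but relevant signal arrives.
Bar-Yam and Epstein traced this double ability to the degree
distribution of the underlying network \cite{BarYam}. In a scale-free
attractor network about half of the nodes can be disturbed at random,
whereas a much smaller set of hubs is enough to change the state. For
the design of such systems one wants to know how far apart these two
thresholds can be pushed.

Once the degrees are given, the remaining freedom is the wiring, and
its most studied feature is degree correlation \cite{Newman}. Wang
\emph{et al.}\ simulated reshuffled networks and found that
robustness survives, that assortative mixing raises the sensitivity,
and that disassortative mixing lowers it \cite{Wang}. Strong mixing
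of either sign kept their systems from reaching a stored state. Later
work showed that assortativity protects memories against thermal
noise \cite{Franciscis}, and that correlations of both signs can
promote cascades in threshold models where a single active neighbor
can trigger a node \cite{Dodds,Wu}. For the plain majority rule, the
power of hubs has been examined numerically \cite{Out}. Special
graphs can be converted by very few nodes \cite{Peleg,Berger}, and a
graph with $N$ nodes and largest degree $k_{\max}$ needs at least
$2N/(k_{\max}+1)$ under the strict majority rule \cite{Fazli}. These
extremal results do not give the optimum for a scale-free degree
sequence. Nor do they cover Hebbian couplings, which erase a random
half of any wiring that has been laid down.

In this paper we find the optimum over all wirings, including its
constant, and the optimum under a limit on the response time. The
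gain over uncorrelated networks grows without bound with the mean
degree. The optimal networks arrive at a stored state, their
correlation can have either sign, and they are as robust as any
other network.

The model is that of Refs.~\cite{BarYam,Wang}. On a simple graph with
adjacency matrix $c_{ij}$ and degrees $k_i$, the states $s_i=\pm1$
are updated in parallel by the Hopfield rule \cite{Hopfield}
\begin{equation}\label{eq:model}
\begin{split}
s_i(t+1)&=\mathrm{sign}\Big(\sum_j J_{ij}s_j(t)\Big),\\
J_{ij}&=c_{ij}\,(s_i^1s_j^1+s_i^2s_j^2),
\end{split}
\end{equation}
where we take $\mathrm{sign}(0)=1$. The patterns $s^1$ and $s^2$ are
uniformly random, and independent of each other and of the graph. The
symbol $\E$ averages over all randomness. The system starts in $s^1$.
A random stimulus flips each node independently with probability $p$.
A directed stimulus imposes a target state $\sigma$, at time $0$
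only, on the $bN$ nodes of largest degree. We allow $\sigma=-s^1$,
which is the flipping used in Refs.~\cite{BarYam,Wang}, and
$\sigma=s^2$, which is a cue for the second pattern. The stimulated
nodes carry a fraction $f\ge b$ of all edge ends.

Since parallel updating can oscillate, we measure the distance from a
state $\sigma$ over two consecutive steps,
\begin{equation}
\Delta_\sigma(t)=\frac{|A_t|+|A_{t+1}|}{2N},\quad
A_t=\{i:s_i(t)\ne\sigma_i\}.
\end{equation}
Let $k_0$ be the minimum degree. Limits are taken in the order
$N\to\infty$, then $k_0\to\infty$, and $\simeq$ means equality up to
a factor that tends to one. We say that a family of networks
\emph{switches in $T$ steps} if
$\E\sup_{t\ge T}\Delta_\sigma(t)\to0$ for the target $\sigma$. Thus
almost all nodes must agree with the target from time $T$ on.
Throughout, $k_0$ is large and
\begin{equation}
\omega=\frac{\ln k_0}{\sqrt{k_0}},\qquad
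\epsilon=e^{-(\ln k_0)^2/4}.
\end{equation}

The degree sequence is given. We assume that as $N\to\infty$ its
distribution and its mean converge to $P(k)$ and
$\km=\sum_kkP(k)$, where
\begin{equation}\label{eq:P}
P(k)\simeq(\gamma-1)k_0^{\gamma-1}k^{-\gamma}
\end{equation}
uniformly in $k\ge k_0$, with fixed $\gamma>2$. Barab\'asi-Albert
(BA) degrees \cite{BA} are the case $\gamma=3$. The node of rank $uN$
has degree $\simeq k_0u^{-1/(\gamma-1)}$, and integration over $u$
gives
\begin{equation}\label{eq:bf}
b\simeq f^{\nu},\qquad \km\simeq\nu k_0,\qquad
\nu=\frac{\gamma-1}{\gamma-2}.
\end{equation}
Reference~\cite{Wang} follows one family of degree-preserving
reshufflings \cite{Xulvi}, whereas we admit every simple graph with
these degrees. We write $e_{kk'}$ for the joint distribution of the
degrees at the two ends of an edge. Because the Pearson coefficient
is unreliable for heavy tails \cite{Litvak}, we describe mixing by
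the rank correlation of $e_{kk'}$.

For uncorrelated networks, Ref.~\cite{BarYam} assumes that both kinds
of stimuli act at the same value of $f$. The basin sizes for random
and directed stimuli are then related by $b_m=b_r^\nu$, so that
$b_m=1/4$ for BA degrees and $b_r=1/2$. At $N=1000$ and $\km=20$,
Ref.~\cite{Wang} measured $b_m\approx0.215$ and exhibited assortative
networks that respond at $b=0.17$.

We now state our three results. The notation $f_c\simeq x$ means that
every family that switches has $f\ge[1-o(1)]x$, and that some family
switches with $f\simeq x$. The corresponding fraction of nodes is
$b_m$.

(i) \emph{On every graph of minimum degree $k_0$, a random stimulus
with $p\le1/2-\omega$ gives}
\begin{equation}\label{eq:robust}
\E\sup_{t\ge1}\Delta_{s^1}(t)\le2/\sqrt{k_0}.
\end{equation}
\emph{For $p\ge1/2+\omega$ the same bound holds with $-s^1$ in place
of $s^1$. Hence $b_r\simeq1/2$ for all wirings.}

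(ii) \emph{For switching in $T$ steps, with $1\le T=o(1/\omega)$,}
\begin{equation}\label{eq:time}
f_c\simeq\frac1{T+1},\qquad b_m\simeq(T+1)^{-\nu}.
\end{equation}
\emph{The optimum is attained by random networks in which the chance
of joining two nodes depends only on their degrees. As $T\to\infty$,
their rank correlation can be made to tend to $+1$ or to $-1$.}

(iii) \emph{For switching with no restriction on $T$,}
\begin{equation}\label{eq:main}
f_c\simeq\frac4{\km},\qquad
b_m\simeq\Big(\frac4{\km}\Big)^{\nu}.
\end{equation}
\emph{For any prescribed $e_{kk'}$ compatible with $P(k)$, the
optimum is attained by networks whose joint degree distribution is
within $O(1/\km)$ of $e_{kk'}$ in total variation.}

The law of Bar-Yam and Epstein is therefore the case $T=1$ of
Eq.~(\ref{eq:time}). For BA degrees, $b_m$ takes the values $1/4$,
$1/9$, $1/16,\ldots$ as more time is allowed, and its ultimate limit
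is $16/\km^2$.

To see what limits the response, we first analyze the dynamics on an
arbitrary graph. We use the familiar sublattice variables
$\eta_i=s_i^1s_i^2$ and call an edge \emph{active} if
$\eta_i=\eta_j$. Take any reference state
$\sigma\in\{\pm s^1,\pm s^2\}$, which is uniformly random and
independent of $\eta$. Then $J_{ij}=2\sigma_i\sigma_j$ on active
edges and $J_{ij}=0$ on the others, so the two sublattices evolve
separately. The number $d_i$ of active edges at node $i$ has the
binomial law $\mathrm{Bin}(k_i,1/2)$. By Eq.~(\ref{eq:model}), node
$i$ belongs to $A_{t+1}$ exactly when at least $\tau_i$ of its active
edges lead to $A_t$, where
\begin{equation}\label{eq:tau}
\tau_i=\frac{d_i+1+\zeta_i}{2},\qquad
\zeta_i=\begin{cases}\sigma_i,&d_i\text{ even},\\
0,&d_i\text{ odd}.\end{cases}
\end{equation}
Note that $\tau_i\le k_i$ and $\E\tau_i=(k_i+2)/4$.

For node sets $A$ and $B$, let $L(A,B)$ count the ordered pairs in
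$A\times B$ joined by an active edge. Write
$\tau(A)=\sum_{i\in A}\tau_i$, and define $d(A)$ and $\zeta(A)$ in
the same way. We use the standard energy of parallel threshold
dynamics \cite{Goles},
\begin{equation}
H(A,B)=\tau(A)+\tau(B)-L(A,B).
\end{equation}
It is symmetric, and $A_{t+1}$ minimizes $H(\,\cdot\,,A_t)$.
Comparing $A_{t+1}$ with $A_{t-1}$ shows that $H(A_{t+1},A_t)$ never
increases. Comparing $A_{t_0+1}$ with the empty set then gives
\begin{equation}\label{eq:budget}
H(A_{t+1},A_t)\le\tau(A_{t_0}),\qquad t\ge t_0.
\end{equation}
Inserting Eq.~(\ref{eq:tau}), we have
\begin{equation}\label{eq:split}
2H(A,B)=|A|+|B|+\zeta(A)+\zeta(B)+D,
\end{equation}
where
\begin{equation}
\begin{split}
D&=d(A)+d(B)-2L(A,B)\\
&=\sum_i\sum_{j\sim i}|1_A(i)-1_B(j)|.
\end{split}
\end{equation}
Here $j\sim i$ denotes an active edge and $1_A$ is the indicator
of $A$.

The terms in $\zeta$ have to be controlled for all sets at once,
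because $A_t$ depends on the patterns. Let $N_0$ be the number of
nodes with $d_i=0$, and put
\begin{equation}
Y_j=\sum_{i\sim j}\frac{\zeta_i}{d_i},\qquad
X=N_0+\sum_j\max(-Y_j,0).
\end{equation}
For $d_i>0$, replace $1_A(i)$ in $\zeta(A)$ by the local average
$d_i^{-1}\sum_{j\sim i}1_B(j)$. The contribution of these nodes
becomes $\sum_{j\in B}Y_j$. The error is at most $D/2$, since
$d_i\ge2$ whenever $d_i>0$ and $\zeta_i\ne0$. Thus
$\zeta(A)\ge-X-D/2$, and the same holds for $B$.
Equation~(\ref{eq:split}) now gives $2H\ge|A|+|B|-2X$.

Given $\eta$, each $Y_j$ is a sum of independent symmetric terms.
Using $1/d\le3/[2(d+1)]$ for $d\ge2$ and
$\E(d_i+1)^{-1}\le2/(k_i+1)$, we find
\begin{equation}
\sum_j\E Y_j^2\le\E\sum_{i:\,d_i\ge2}\frac1{d_i}\le\frac{3N}{k_0}.
\end{equation}
By symmetry and the Cauchy-Schwarz inequality,
$\E X\le N2^{-k_0}+(N/2)\sqrt{3/k_0}\le N/\sqrt{k_0}$. Together with
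Eq.~(\ref{eq:budget}), this yields the basic estimate
\begin{equation}\label{eq:basic}
\E\sup_{t\ge t_0}\Delta_\sigma(t)\le
\frac{\E\,\tau(A_{t_0})}{N}+\frac1{\sqrt{k_0}},
\end{equation}
valid for every graph and every stimulus.

For random stimuli, take the reference state $s^1$. Give a neighbor
of $i$ the score $0$ if the connecting edge is inactive. Otherwise
give it $+1$ if it is flipped and $-1$ if it is not. The $k_i$ scores
are independent with mean $p-1/2\le-\omega$, and $i\in A_1$ requires
a nonnegative total. By Hoeffding's inequality \cite{Hoeffding} this
has probability at most $e^{-k_i\omega^2/2}$. Hence
\begin{equation}
\E\,\tau(A_1)/N\le k_0e^{-k_0\omega^2/2}\le k_0^{-1/2},
\end{equation}
and Eq.~(\ref{eq:basic}) with $t_0=1$ gives Eq.~(\ref{eq:robust}).
For $p\ge1/2+\omega$ the same argument applies with the reference
state $-s^1$. This proves (i).

For directed stimuli we keep the reference state $s^1$. Let $U$ be
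the set on which the target differs from $s^1$. A node lies in $U$
with probability $\theta=1$ for the target $-s^1$ and $\theta=1/2$
for the target $s^2$, independently of its $d_i$ and $\tau_i$. Since
$b\le f$, we have $\E\,\tau(A_0)\le\theta Nf(\km+2)/4$, and so
\begin{equation}\label{eq:gain}
\E\sup_{t\ge0}\Delta_{s^1}(t)\le
\theta\,\frac{\km+2}{4}\,f+\frac1{\sqrt{k_0}}.
\end{equation}
A switch at any time, even one that grows with $N$, makes the left
side at least $\theta-o(1)$. It therefore requires
$f\ge[4-o(1)]/\km$, which is the lower bound in (iii).
Equation~(\ref{eq:gain}) also shows that a partial response, by any
fixed fraction of the nodes, needs $f$ of order at least $1/\km$.

The same energy limits the speed. Since $\zeta_i\ge-1$,
Eq.~(\ref{eq:split}) gives $d(A)-d(B)\le D\le2H(A,B)$. By
Eq.~(\ref{eq:budget}), $d(A_t)$ grows by at most $2\tau(A_0)$ per
step. As $d(A_0)\le2\tau(A_0)$,
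\begin{equation}\label{eq:speed}
d(A_T)\le2(T+1)\,\tau(A_0).
\end{equation}
Suppose that the system switches in $T$ steps. At time $T$ only a
vanishing fraction of the nodes differs from the target, and by
Eq.~(\ref{eq:bf}) these carry a vanishing fraction of the edge ends.
Then $\E\,d(A_T)\simeq\E\,d(U)=\theta N\km/2$. Averaging
Eq.~(\ref{eq:speed}) gives $f\ge[1-o(1)]/(T+1)$, the lower bound
in (ii).

Next we build networks that reach these bounds. Divide the nodes into
finitely or countably many classes $\alpha$, with class $0$ the
stimulated one. Class $\alpha$ has a limiting degree distribution and
carries a fraction $\mu_\alpha$ of the edge ends, with
$\sum_\alpha\mu_\alpha=1$. Choose a symmetric matrix
$M_{\alpha\alpha'}\ge0$ with row sums $\mu_\alpha$, and put
$W_{\alpha\alpha'}=M_{\alpha\alpha'}/\mu_\alpha$. Split the edge ends
of class $\alpha$ at random into groups $(\alpha,\alpha')$ of size
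$M_{\alpha\alpha'}N\km+o(N)$, and match the groups $(\alpha,\alpha')$
and $(\alpha',\alpha)$ at random. At finite $N$ we use a slowly
growing number of classes and pair the $o(N)$ leftover ends
arbitrarily.

Exploring the neighborhood of a random node to a fixed depth reveals
a number of edges that is bounded in probability. Sampling them
without replacement is then asymptotically the same as sampling with
replacement. The neighborhood thus converges to a tree in which each
child of a class-$\alpha$ node independently has class $\alpha'$ with
probability $W_{\alpha\alpha'}$, and a size-biased degree from that
class. In particular there are only $o(N)$ loops and repeated edges.
To remove such an edge $uv$, take a nonloop edge $xy$ with neither
end equal or adjacent to $u$ or $v$, and replace the pair by $ux$ and
$vy$. A suitable $xy$ exists because, by convergence of the mean
degree, any $o(N)$ nodes carry $o(N)$ edge ends. For the same reason
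the repairs alter only $o(N)$ neighborhoods of fixed depth. We obtain
a simple graph with exactly the given degrees and the same limiting
tree.

On this tree we use a recursion of the kind common in cascade theory
\cite{Dodds}, here as a rigorous lower bound. Take the target $-s^1$,
and call a node flipped when it differs from $s^1$. The edges of a
tree are active independently with probability $1/2$. Let every node
except the root treat its parent as unflipped. The threshold rule is
monotone, so this can only reduce the set of flipped nodes, and it
makes the branches below a node independent. Let $q_\alpha(t)$ be the
probability that a class-$\alpha$ node is flipped in this process,
given that the edge to its parent is active. Then
$q_\alpha(0)=\delta_{\alpha0}$ and
\begin{equation}\label{eq:rec}
\begin{split}
y_\alpha(t)&=\sum_{\alpha'}W_{\alpha\alpha'}q_{\alpha'}(t),\\
q_\alpha(t+1)&=\big\langle g_k(y_\alpha(t))\big\rangle_\alpha .
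\end{split}
\end{equation}
The brackets average over the size-biased degrees of the class, and
\begin{equation}
g_k(y)=\Pr[\mathrm{Bin}(d-1,y)\ge\tau].
\end{equation}
Here $d-1$ has the law $\mathrm{Bin}(k-1,1/2)$ and $\tau$ is given by
Eq.~(\ref{eq:tau}).

The function $g_k$ is nondecreasing. The scores of the $k-1$ children
have mean $y-1/2$ and the parent scores $-1$. Hoeffding's inequality
therefore gives, for all $k\ge k_0$,
\begin{equation}\label{eq:tails}
g_k(\tfrac12-\omega)\le\epsilon,\qquad
g_k(\tfrac12+\omega)\ge1-\epsilon .
\end{equation}
The same bounds hold for the root, which has $k$ children.

This leads to a criterion. \emph{If the classes with
$y_\alpha(T-1)<1/2+\omega$ carry a fraction at most $\epsilon$ of the
edge ends, the network switches in $T$ steps.} Indeed, as
$N\to\infty$ the nodes unflipped at time $T$ carry on average a
fraction at most $2\epsilon$ of the edge ends.
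Equation~(\ref{eq:basic}), with $\sigma=-s^1$ and $t_0=T$, then
bounds the distance at all later times by
$2\epsilon\km+k_0^{-1/2}\to0$. The criterion also covers the target
$s^2$. On the sublattice $\eta=-1$ we have $s^2=-s^1$, and the
evolution is the one just treated. The other sublattice has $s^2=s^1$
and is not stimulated, so by Eq.~(\ref{eq:basic}) it adds at most
$k_0^{-1/2}$.

In uncorrelated networks $W_{\alpha\alpha'}=\mu_{\alpha'}$, and every
class has $y_\alpha(0)=f$. They switch in one step if
$f\ge1/2+\omega$. If $f\le1/2-\omega$, Eqs.~(\ref{eq:tails}) and
(\ref{eq:basic}) keep them near $s^1$ from time $1$ on. This confirms
the value $b_m\simeq2^{-\nu}$ of Ref.~\cite{BarYam}.

For assortative networks we make precise the hierarchical cascade
seen in Ref.~\cite{Wang}. Layered graphs have been used similarly for
deterministic threshold processes \cite{Zaker}. The classes are bands
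$a=0,\ldots,T$ of consecutive degree values, in decreasing order. Up
to symmetry, the only nonzero entries of $M$ are
\begin{equation}
M_{00}=m_0,\quad M_{a-1,a}=m_a,\quad M_{TT}=m_{T+1},
\end{equation}
with $1\le a\le T$, so that $\mu_a=m_a+m_{a+1}$. We aim at values
$\bar m_a\propto\lambda^a$ with $\lambda=1-5\omega$, normalized by
$\bar m_0+2\sum_{a=1}^T\bar m_a+\bar m_{T+1}=1$. Since
$T\omega\to0$, all of them are $\simeq1/[2(T+1)]$.

By Eq.~(\ref{eq:P}), one degree value carries a fraction $O(1/k_0)$
of the edge ends. Put $m_0=\bar m_0$. For $a=0,\ldots,T-1$, add
degree values to band $a$ until $\mu_a\ge m_a+\bar m_{a+1}$, and set
$m_{a+1}=\mu_a-m_a$. Then $0\le m_{a+1}-\bar m_{a+1}=O(1/k_0)$. The
last band takes the remaining degrees, so
$0\le\bar m_{T+1}-m_{T+1}=O(T/k_0)$. We have $m_{T+1}>0$ because
$T^2=o(k_0)$. For every $a\le T$ it follows that
$m_{a+1}/m_a\le\lambda+O(T/k_0)$, whence
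\begin{equation}\label{eq:margin}
\frac{m_a}{\mu_a}(1-\epsilon)\ge
\frac12+\frac54\omega-o(\omega)\ge\frac12+\omega .
\end{equation}
The ratio $m_a/\mu_a$ equals $W_{00}$ for $a=0$ and $W_{a,a-1}$ for
$a\ge1$. Equations~(\ref{eq:rec}), (\ref{eq:tails}) and
(\ref{eq:margin}) give by induction $y_a(t)\ge1/2+\omega$ for all
$a\le t+1$. The network thus switches in $T$ steps with
$f=\mu_0\simeq1/(T+1)$.

For disassortative networks we only change the order of the bands.
Band $0$ still holds the hubs, and the following bands are taken
alternately from the bottom and from the top of the remaining
degrees. The argument above is unaffected. Label the edge ends by
their quantile $x\in[0,1]$ in order of degree, and let $T\to\infty$.
In the first ordering all edges have $x-x'\to0$. In the second, all
edges except those inside band $0$ have $x+x'\to1$. The rank
correlation tends to $+1$ and to $-1$, respectively. This completes
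the proof of (ii).

A chain of bands cannot reach the bound (\ref{eq:main}) in this way.
Each band needs a margin above the noise level $k_0^{-1/2}$, and the
edge flow $m_a$ shrinks by that margin at every step. We now lower
the margin to order $1/k_0$, far below the noise, by letting a smooth
front cross many thin classes. The device is spatial coupling, known
from coding theory and from chains of mean-field models, where the
motion of a front is decided by an area \cite{Kudekar,Hassani}. The
cost of the seed in such chains was studied in
Ref.~\cite{Caltagirone}. Our classes shrink geometrically, and it is
this narrowing that drives the front.

The relevant area can be computed exactly. Each of the $d$
probabilities of $\mathrm{Bin}(d-1,y)$ integrates to $1/d$ over
$0\le y\le1$, and $\E(\tau\mid d)=(d+1)/2$. Therefore
\begin{equation}\label{eq:area}
\int_0^1g_k(y)\,dy=\E\,\frac{d-\tau}{d}
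=\frac12-\frac{1-2^{-k}}{k}.
\end{equation}
Removing the two tails with the help of Eq.~(\ref{eq:tails}), we get
\begin{equation}\label{eq:area2}
\int_{-\omega}^{\omega}g_k(\tfrac12+x)\,dx\ge
\omega-\frac1k-\epsilon .
\end{equation}

Stimulate the hubs that carry the fraction
\begin{equation}\label{eq:f}
f=4(1+3\omega)/\km
\end{equation}
of the edge ends, and let $u_k$ be the fraction of degree-$k$ nodes
left unstimulated. The prescribed matrix $e_{kk'}$ is symmetric with
row sums $kP(k)/\km$. Form $u_ku_{k'}e_{kk'}$, raise its diagonal
entries until the row sums are $u_kkP(k)/\km$, and call the result
$e'_{kk'}$. For each pair with $e'_{kk'}>0$ put
\begin{equation}
\begin{gathered}
\beta=\frac1{2k}+\frac1{2k'}+k_0^{-3/2},\qquad h=k_0^2,\\
\lambda=1-\frac{8\beta}{h},\qquad
Z=h+1+\sum_{j=1}^h\lambda^j .
\end{gathered}
\end{equation}
We have $\beta\le2/k_0$, and all estimates below are uniform in $k$
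and $k'$. From $\lambda^j=1-8\beta j/h+O(\beta^2)$ we obtain
\begin{equation}\label{eq:hZ}
h/Z=\tfrac12+\beta+O(k_0^{-2}).
\end{equation}

The unstimulated nodes of degree $k$ are divided into classes
$(k,k',a)$, $a=1,2,\ldots$, with
$\mu=e'_{kk'}(1-\lambda)\lambda^{a-1}$. We call this sequence of
classes the side $(k,k')$. For $|j|\le h$, class $(k,k',a)$ sends the
share $\lambda^{\max(j,0)}/Z$ of its edges to class $(k',k,a+j)$.
Any position $a+j\le0$ stands for the hub class $0$. The entry of $M$
between positions $a,a'\ge1$ with $|a-a'|\le h$ is
$e'_{kk'}(1-\lambda)\lambda^{\max(a,a')-1}/Z$, which is symmetric as
required. The edge ends of the hubs that are not used in this way are
matched among themselves.

We first check that the hubs have enough edge ends and stay flipped.
The share of the edges of one side that goes to the hubs is
\begin{equation}
\sum_{a=1}^h(1-\lambda)\lambda^{a-1}\frac{h-a+1}{Z}
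\le\frac{4\beta(h+1)}{Z},
\end{equation}
and the right side equals $2\beta[1+O(1/k_0)]$. Since
$\sum_{k,k'}e'_{kk'}/k\le1/\km$, the total demand on the hubs is
\begin{equation}
F\le\frac2{\km}\big[1+O(k_0^{-1/2})\big].
\end{equation}
By Eq.~(\ref{eq:f}), $W_{00}=1-F/f\ge1/2+3\omega/2-o(\omega)$.
Induction with Eq.~(\ref{eq:tails}) gives $y_0(t)\ge1/2+\omega$ and
$q_0(t)\ge1-\epsilon$ at all times. Moreover,
$\sum u_ku_{k'}e_{kk'}\ge1-2f$, and at most $F\le f$ of this weight
is diverted to the hubs. The joint degree distribution is therefore
within $3f$ of $e_{kk'}$ in total variation.

It remains to show that the front advances. Define two nondecreasing
functions,
\begin{equation}
\big(R(x),G(x)\big)=
\begin{cases}
(0,\,0),&x<-\omega,\\
\big(\tfrac12+x,\,g_k(\tfrac12+x)\big),&|x|\le\omega,\\
\big(\tfrac12+\omega,\,1\big),&x>\omega .
\end{cases}
\end{equation}
Say that a side has reached $\ell$ at time $t$ if its classes satisfy
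$y_a(t)\ge R((\ell-a)/Z)$ for all $a\ge1$. At time $0$ every side has
trivially reached $\ell=-Z$.

Suppose that the side $(k,k')$ has reached $\ell$ at time $t$. By
Eqs.~(\ref{eq:rec}) and (\ref{eq:tails}), its classes have
$q_a(t+1)\ge G((\ell-a)/Z)-\epsilon$. This also holds at the
positions $a\le0$, which are the hubs. On the opposite side $(k',k)$
we then have $y_a(t+1)\ge\Phi((\ell-a)/Z)-\epsilon$, with the
nondecreasing function
\begin{equation}
\Phi(x)=\frac1Z\sum_{j=-h}^{h}\lambda^{\max(j,0)}\,G(x-j/Z).
\end{equation}
Let $|x|\le2\omega$. Only terms with $j\le3\omega Z$ contribute, and
$1-\lambda^j\le j(1-\lambda)$. Dropping the powers of $\lambda$ thus
raises $\Phi$ by at most $9\omega^2Z(1-\lambda)=O(\omega^2/k_0)$.
Because $G$ is nondecreasing, the remaining sum is at least
\begin{align}
\int_{x-(h+1)/Z}^{x+h/Z}G(u)\,du
&=x+\frac hZ-\omega+\int_{-\omega}^{\omega}G(u)\,du\nonumber\\
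&\ge x+\frac hZ-\frac1k-\epsilon ,
\end{align}
where the last step is Eq.~(\ref{eq:area2}). With Eq.~(\ref{eq:hZ})
we conclude that, for $|x|\le2\omega$ and an absolute constant $C$,
\begin{equation}\label{eq:front}
\begin{gathered}
\Phi(x)-\epsilon\ge\tfrac12+x+v_k,\\
v_k=\beta-1/k-C\omega^2/k_0 .
\end{gathered}
\end{equation}

Since $|v_k|\le\omega$, Eq.~(\ref{eq:front}) gives
$\Phi(x)-\epsilon\ge R(x+v_k)$ for $|x+v_k|\le\omega$. Monotonicity
extends this to $x+v_k>\omega$. For $x+v_k<-\omega$ we have $R=0$,
and $y_a\ge0$ suffices. Hence the side $(k',k)$ has reached
$\ell+Zv_k$ at time $t+1$. Repeating the step with $k$ and $k'$
exchanged, the front gains
\begin{equation}
Z(v_k+v_{k'})=2Z\big(k_0^{-3/2}-C\omega^2/k_0\big)>0
\end{equation}
every two steps. Each class therefore has $y_\alpha(t)\ge1/2+\omega$
for all large $t$. Finitely many classes carry all but a fraction
$\epsilon$ of the edge ends, so the criterion is met at a time $T$
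that does not depend on $N$. The network switches under the stimulus
(\ref{eq:f}), and (iii) is proved.

In summary, we have found the limits of the response of two-pattern
scale-free attractor networks over all wirings. The basin for random
stimuli is $1/2$ however the network is wired. The smallest directed
stimulus that produces a complete switch involves a fraction
$(T+1)^{-\nu}$ of the nodes when $T$ steps are allowed, and a
fraction $(4/\km)^\nu$ when time is free. Both values are reached
with strong mixing of either sign. The weaker response of
disassortative networks and the loss of the stored states at strong
mixing, reported in Ref.~\cite{Wang}, are thus not general
consequences of degree correlation. Our results are asymptotic and do
not predict the numerical values for the small networks simulated
there, and the constant $4$ refers to the convention
$\mathrm{sign}(0)=1$. By (ii), degree correlations alone reach any
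$f\gg\omega$. The networks of (iii) also distinguish between nodes of
equal degree, and it remains open whether this is needed to reach
$4/\km$.

\end{document}
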